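\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mob}{\mathsf{M\ddot ob}}
\newcommand{\CS}{/\!/}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stoch}{Stoch}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Bim}{Bim}

\begin{document}

\title{Generalized Orbifolds of Conformal Nets via Localized Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bischoff identifies the finite index subnets of a conformal net
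with the fixed points of proper actions of finite hypergroups, and the
intermediate nets with the subhypergroups. We give a short proof of the full
theorem which uses no superselection sectors, braiding, Q-systems or Stinespring
dilations. A finite index subnet has a one-element Pimsner--Popa basis in every
interval. Bases in disjoint intervals commute, and this forces the bimodular
unital completely positive maps to form a simplex. Its vertices are the
hypergroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The most familiar subtheories of a chiral conformal field theory are the fixed
points of finite groups, studied in \cite{DM97} for vertex operator algebras and
in \cite{Xu00} for conformal nets. Many finite index subtheories are not of this
form. Bischoff \cite{Bi17} showed that, for conformal nets, all of them are
obtained once groups are replaced by hypergroups and automorphisms by completely
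positive maps.

His construction of the hypergroup passes through superselection theory. By
\cite{LR95}, a finite index inclusion gives a Q-system which is commutative for
the Doplicher--Haag--Roberts braiding. It follows that the canonical
endomorphism is multiplicity free. Each of its irreducible summands gives a
completely positive map. The hypergroup axioms are then checked by intertwiner
calculus, extremality is obtained from Stinespring dilations, and the maps are
carried to other intervals by charged fields and charge transporters.

The account in \cite{BR19} and the extension to discrete inclusions in
\cite{BDG21,BDG22,BDG23} also rest on the braiding. Related results are known
for algebras in braided categories \cite{BD18,DNRX25}, for vertex operator
algebras \cite{GR26} and for spin chains \cite{JY26}. Our aim is to derive the
theorem directly from locality and M\"obius covariance.

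\subsection*{The main results}
We prove \cite[Theorem 1.3]{Bi17} under its original hypotheses. In particular,
we do not assume diffeomorphism covariance, strong additivity or the split
property.

\begin{thm}[see Proposition \ref{prop:Subnet} and Theorems \ref{thm:Existence},
\ref{thm:Uniqueness} and \ref{thm:Galois}]
\label{thm:Main}
The following hold for every conformal net $\cB$.
\begin{enumerate}
\item The fixed points of a proper action of a finite hypergroup $K$ form a
  subnet $\cB^K\subset\cB$, whose index is the weight $D(K)$.
\item Every finite index subnet $\A\subset\cB$ is the fixed point net of a
  proper action, and this action is unique up to equivalence. It consists of the
  extremal stochastic maps which fix $\A$ pointwise. For $\A=\cB^K$ it is
  therefore the given action of $K$.
\item The map $L\mapsto\cB^L$ is an order reversing bijection from the
  subhypergroups of $K$ onto the nets between $\cB^K$ and $\cB$. The double
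  cosets $K\CS L$ form a hypergroup, which acts properly on $\cB^L$ by
  restriction, and $(\cB^L)^{K\CS L}=\cB^K$.
\end{enumerate}
\end{thm}

Here is the main step. Let $E$ be the conditional expectation onto $\A(I)$. There
is an element $b\in\cB(I)$, called a basis, with $x=bE(b^*x)$ for all
$x\in\cB(I)$, and it can be chosen in any subinterval. The convolution of two
$\A(I)$-bimodular maps is $(\phi*\psi)(x)=\phi(b)\psi(b^*x)$. Expanding $b^*x$
in a second basis $c$ gives
\[
  (\phi*\psi)(x)=\phi(b)\,\psi(c)\,E\big((bc)^*x\big)\,.
\]
A short argument with dilations shows that $\phi$ and $\psi$ preserve
localization. If $b$ and $c$ lie in disjoint intervals, the right hand side is
therefore unchanged when $(\phi,b)$ and $(\psi,c)$ are exchanged. So convolution
is commutative. Its minimal idempotents, once normalized, are the hypergroup,
and a single orthogonality relation gives the involution and the weights. Apart
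from facts about completely positive maps, the only input is the modular theory
of a net and basic index theory, as listed in Section \ref{sec:Pre}.

Several ideas are taken from earlier work. That the hypergroup comes from a
commutative convolution algebra and spans the simplex of bimodular maps is due
to Bischoff \cite{Bi17}, and Section \ref{sec:Actions} follows his argument.
The description of the hypergroup by extreme points is the starting point of
\cite{BDG21}. The positivity criterion in Lemma \ref{lem:Choi} is a form of the
known criterion in terms of the subfactor Fourier transform, see
\cite{BDG21,BDG22,Mag26}. A basis is, up to normalization, the adjoint of the
generating isometry of \cite{LR95}. Proposition \ref{prop:Covariance} is a
version of the Guido--Longo theorem on local and global intertwiners
\cite[Theorem 2.3]{GL96}, which we prove directly by Mautner's argument
\cite{Mau57}. The exchange above resembles the Eckmann--Hilton argument
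\cite{EH62}. What we add is the proof of commutativity by two localized bases,
and the derivation of the whole theorem from it without sectors. The further
results of \cite{Bi17} on representation categories of completely rational nets
are not treated here.

\subsection*{The structure of this article}
Section \ref{sec:Pre} fixes notation and states the standard facts we use.
Section \ref{sec:Actions} passes from actions to subnets. Section
\ref{sec:Reconstruct} passes from subnets to actions and deduces uniqueness, the
index formula and the Galois correspondence. Appendix \ref{app:CP} records what
we need about unital completely positive (UCP) maps.

\section{Preliminaries}
\label{sec:Pre}
\subsection{Hypergroups and Double Cosets}
\begin{defi}[\cite{SW03,Bi17}]
A (finite) \textbf{hypergroup} is a basis $K=\{c_0,\dots,c_n\}$ of a unital
$*$-algebra $\CC K$, with $c_0=1$ and $c_i^*=c_{\bar i}\in K$, whose structure
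constants $c_ic_j=\sum_kC_{ij}^kc_k$ satisfy
\[
  C_{ij}^k\geq0\,,\qquad \sum_kC_{ij}^k=1\,,\qquad C_{ij}^0=C_{ji}^0\,,\qquad
  C_{ij}^0>0\iff j=\bar i\,.
\]
The \textbf{weights} are $w_i=1/C^0_{i\bar i}$ and $D(K)=\sum_iw_i$. The
\textbf{Haar element} is $e_K=D(K)^{-1}\sum_iw_ic_i$.
\end{defi}
We have $w_0=1$, $e_K^*=e_K$ and
\begin{equation}
\label{eq:Haar}
  e_Kc_k=e_K=c_ke_K\,.
\end{equation}
Indeed, let $\tau$ be the coefficient of $c_0$ and $\chi$ the character
$c_k\mapsto1$. Then $\tau(e_Kx)=\chi(x)/D(K)$, so $\tau((e_Kc_k-e_K)x)=0$ for
all $x$. The form $\tau(xy)$ is non-degenerate, which gives the first equality.
The second follows by taking adjoints.

A \textbf{subhypergroup} is a subset $L\subset K$ spanning a unital
$*$-subalgebra. The set of \textbf{double cosets} is
$K\CS L=\{e_Lc_ke_L:c_k\in K\}\subset\Conv(K)$. The support of an element of
$\CC K$ is the set of $c_k$ which occur in it.

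\begin{lem}
\label{lem:Cosets}
Distinct double cosets have disjoint supports. In particular, they are linearly
independent.
\end{lem}
\begin{proof}
Write $q_k=e_Lc_ke_L=\sum_mP_{km}c_m$, so that $P$ is a stochastic matrix. From
$e_Lq_ke_L=q_k$ we get $q_k=\sum_mP_{km}q_m$, and from $e_Le_Ke_L=e_K$ we get
$\sum_kw_kP_{km}=w_m$. For any Hilbert norm on $\CC K$ it follows that
\[
  \sum_{k,m}w_kP_{km}\|q_m-q_k\|^2=\sum_mw_m\|q_m\|^2-\sum_kw_k\|q_k\|^2=0\,.
\]
So $q_k=q_m$ whenever $c_m$ lies in the support of $q_k$.
\end{proof}

\subsection{Conformal Nets}
As in \cite{Bi17}, a \textbf{conformal net} $\cB$ assigns to each proper
interval $I$ of the circle a von Neumann algebra $\cB(I)$ on a separable Hilbert
space $\Hil$. The assignment is isotonous, and algebras of disjoint intervals
commute. It is covariant under a strongly continuous positive energy
representation $U$ of $\Mob\cong\mathsf{PSL}(2,\RR)$. The invariant vectors are
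the multiples of a unit vector $\Omega$, which is cyclic for
$\bigvee_I\cB(I)$. A \textbf{subnet} is an isotonous and covariant family of von
Neumann subalgebras $\A(I)\subset\cB(I)$. We write $\alpha_g=\Ad U(g)$ and
$\omega=(\Omega,\,\cdot\,\Omega)$. Scalar products are linear in the second
variable.

We use the following standard facts \cite{BGL93,GF93,GL96,Lo03}.
\begin{enumerate}
\item[(N1)] $\Omega$ is cyclic and separating for each $\cB(I)$. Unless
  $\Hil=\CC\Omega$, each $\cB(I)$ is a type III factor.
\item[(N2)] The modular unitaries of $(\cB(I),\Omega)$ are the $U(g)$ with $g$
  in the dilation group of $I$.
\item[(N3)] For a subnet $\A$, the projection $e$ onto
  $\overline{\A(I)\Omega}$ is independent of $I$ and commutes with $U$. The
  restriction of $\A$ to $e\Hil$ is a conformal net.
\end{enumerate}
Takesaki's theorem \cite{Ta72} says that a von Neumann subalgebra is the range
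of an $\omega$-preserving normal conditional expectation if and only if it is
invariant under the modular group of $\omega$. By (N2), a subnet thus has such
expectations $E^I\colon\cB(I)\to\A(I)$. They are determined by
$E^I(x)\Omega=ex\Omega$.

Theorem \ref{thm:Main} is trivial if $\Hil=\CC\Omega$, and we exclude this case.

\subsection{Subfactors and Bases}
Let $\A\subset\cB$ be a subnet and fix an interval $I$. Put
\[
  N=\A(I)\,,\qquad M=\cB(I)\,,\qquad E=E^I\,,\qquad M_1=(M\cup\{e\})''\,.
\]
Then $e\in N'$, the map $n\mapsto ne$ is faithful on $N$, and $exe=E(x)e$ for
$x\in M$. The index $[\cB:\A]$ is the minimal index $[M:N]$. We need two facts
from index theory \cite{PP86,Ko86,BDH88,Lo89,Ko98}.
\begin{enumerate}
\item[(S1)] The index is finite if and only if there is $\lambda>0$ with
  $E(x)\geq\lambda x$ for all $x\in M_+$. If in addition $N'\cap M=\CC$, the
  largest such $\lambda$ is $[M:N]^{-1}$.
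\item[(S2)] If the index is finite, then $N'\cap M_1$ is finite dimensional.
\end{enumerate}
Suppose the index is finite. Then $N\neq\CC$, so $N$ is a type III factor by
(N1) and (N3). The same holds for $M_1$, which is anti-isomorphic to $N'$.

\begin{defi}
A \textbf{basis} in $I$ is an element $b\in\cB(I)$ such that
$be\colon e\Hil\to\Hil$ is unitary, that is, $beb^*=1$ and $E(b^*b)=1$.
\end{defi}
Since $e$ does not depend on $I$, a basis in a subinterval of $I$ is a basis in
$I$. Also, $\alpha_g$ takes bases in $I$ to bases in $gI$.

\begin{lem}
\label{lem:Basis}
If the index is finite, then $M_1e=Me$ and there is a basis $b$ in $I$. It
satisfies
\begin{equation}
\label{eq:Expansion}
  x=bE(b^*x)=E(xb)b^*\qquad(x\in M)\,.
\end{equation}
Every other basis in $I$ has the form $bu$ with $u\in N$ unitary.
\end{lem}
\begin{proof}
By (S1), $\lambda\|x\|^2\leq\|E(x^*x)\|=\|xe\|^2$. So the unit ball of $Me$ is
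$\sigma$-weakly compact, and $Me$ is $\sigma$-weakly closed. It is invariant
under left multiplication by $M$ and by $e$, whence $M_1e=Me$ (this is the
push-down lemma of \cite{PP86}). As $M_1$ is a type III factor, it contains $W$
with $W^*W=e$ and $WW^*=1$. Writing $W=We=be$ gives a basis.

Now $x\Omega=beb^*x\Omega=bE(b^*x)\Omega$. Since $\Omega$ is separating, this
and its adjoint version give \eqref{eq:Expansion}. If $c$ is another basis, then
$c=bu$ with $u=E(b^*c)$, and $ue=(be)^*(ce)$ is unitary on $e\Hil$.
\end{proof}

\section{Subnets from Hypergroup Actions}
\label{sec:Actions}
Let $\Stoch_\Omega(M)$ be the convex set of \textbf{stochastic maps}, the normal
UCP maps $\phi\colon M\to M$ with $\omega\circ\phi=\omega$. By the Schwarz
inequality, such a map is implemented by a contraction
$V_\phi\colon x\Omega\mapsto\phi(x)\Omega$ on $\Hil$.

\begin{defi}[\cite{Bi17}]
\label{defi:Action}
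A \textbf{proper action} of a hypergroup $K$ on $\cB$ consists of maps
$\phi_k^I\in\Stoch_\Omega(\cB(I))$, one for each $c_k\in K$ and each interval
$I$, such that:
\begin{enumerate}
\item $\phi_0^I=\id$ and $\phi_i^I\circ\phi_j^I=\sum_kC_{ij}^k\phi_k^I$;
\item $\omega(\phi^I_{\bar k}(x)y)=\omega(x\phi_k^I(y))$ for $x,y\in\cB(I)$,
  that is, $V_{\phi^I_{\bar k}}=V_{\phi^I_k}^*$;
\item each $\phi_k^I$ is an extreme point of $\Stoch_\Omega(\cB(I))$;
\item $\phi^I_0,\dots,\phi^I_n$ are affinely independent;
\item $\phi_k^J$ restricts to $\phi_k^I$ whenever $I\subset J$.
\end{enumerate}
Two actions are \textbf{equivalent} if an isomorphism of the hypergroups
identifies their maps on every interval. We write $\cB^K(I)$ for the set of
common fixed points of the $\phi_k^I$, and $\phi^I$ for the linear extension of
$c_k\mapsto\phi_k^I$ to $\CC K$.
\end{defi}
Any two intervals are joined by a chain of inclusions. So (5) and (N1) show that
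the operator implementing $\phi_k^I$ does not depend on $I$.

\begin{prop}
\label{prop:Subnet}
If $K$ acts properly on $\cB$, then $\cB^K$ is a finite index subnet with
conditional expectations $E^I=\phi^I(e_K)$.
\end{prop}
\begin{proof}
By \eqref{eq:Haar}, the stochastic map $E^I:=\phi^I(e_K)$ is an idempotent with
range $\cB^K(I)$. For $x$ in this range, $E^I(x^*x)-x^*x$ is positive and is
annihilated by $\omega$, so it is zero. The same applies to $x^*$. By
\eqref{eq:Multiplicative}, $\cB^K(I)$ is a von Neumann algebra and $E^I$ is a
conditional expectation onto it.

The operator $e$ implementing $E^I$ is the projection onto
$\overline{\cB^K(I)\Omega}$, and it is independent of $I$. By Takesaki's theorem
and (N2), it commutes with the dilations of every interval. These generate
$\Mob$, so $e$ commutes with $U$. Hence
$\cB^K(I)=\{x\in\cB(I):ex\Omega=x\Omega\}$ is isotonous and covariant. Finally,
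$E^I(x)\geq D(K)^{-1}\phi_0^I(x)=D(K)^{-1}x$ for $x\geq0$, so the index is
finite by (S1).
\end{proof}

\section{Hypergroup Actions from Conformal Subnets}
\label{sec:Reconstruct}
Throughout this section $\A\subset\cB$ has finite index, $I$ is a fixed
interval, and $b$ is a basis in $I$. We keep the notation $N,M,E,e,M_1$ and put
\[
  R=N'\cap M_1\,,\qquad \xi=b^*\Omega\,.
\]
Let $\Bim$ be the algebra, under composition, of all linear maps
$\phi\colon M\to M$ with $\phi(nxn')=n\phi(x)n'$ for $n,n'\in N$. They are
automatically normal, since $\phi(x)=\phi(b)E(b^*x)$.

\subsection{Bimodular Maps Preserve Localization}
\begin{lem}
\label{lem:Implement}
The formula $V_\phi x\Omega=\phi(x)\Omega$ defines an algebra isomorphism
$\phi\mapsto V_\phi$ from $\Bim$ onto $R$.
\end{lem}
\begin{proof}
The operator $V_\phi=\phi(b)eb^*\in M_1$ satisfies the formula by
\eqref{eq:Expansion}. The formula shows that $V_\phi$ commutes with $N$ and that
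$\phi\mapsto V_\phi$ is an injective homomorphism. Given $T\in R$, the equality
$M_1e=Me$ lets us define $\phi(x)\in M$ by $Txe=\phi(x)e$. Since $T$ and $e$
commute with $N$, we have $\phi\in\Bim$, and $V_\phi=T$.
\end{proof}

\begin{prop}
\label{prop:Covariance}
Every $T\in R$ commutes with $U(\Mob)$.
\end{prop}
\begin{proof}
By \eqref{eq:Expansion}, $N\xi=M\Omega$ is dense, so $\|X\|_\xi:=\|X\xi\|$ is a
norm on $N'$. It does not depend on the basis, because
$\|X(bu)^*\Omega\|=\|u^*X\xi\|$ for a unitary $u\in N$.

Identify $I$ with $(0,\infty)\subset\RR\cup\{\infty\}$, and let $\delta_s(z)=sz$
and $t_a(z)=z+a$. The automorphisms $\alpha_{\delta_s}$, $s>0$, preserve $M$,
$N$ and $e$. So they preserve $R$ and permute the bases in $I$, and therefore
they are isometric for $\|\cdot\|_\xi$.

Let $a<0$. Then $t_aI\supset I$, so $\alpha_{t_a}(T)\in\A(t_aI)'\subset N'$. With
$T_s=\alpha_{\delta_s}(T)$ and $\delta_st_a\delta_s^{-1}=t_{sa}$ we obtain
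\[
  \|\alpha_{t_a}(T)-T\|_\xi=\|\alpha_{t_{sa}}(T_s)-T_s\|_\xi\,.
\]
The $T_s$ lie in a bounded subset of $R$, which is finite dimensional by (S2).
By strong continuity of $U$, the right hand side tends to $0$ as $s\to0$. Thus
$T$ commutes with $U(t_a)$ for $a<0$, and hence for all $a$.

The maps $t'_a(z)=z/(1+az)$ satisfy $t'_aI\supset I$ for $a<0$ and
$\delta_st'_a\delta_s^{-1}=t'_{a/s}$. The same argument, with $s\to\infty$,
shows that $T$ commutes with all $U(t'_a)$. The $t_a$ and $t'_a$ generate
$\Mob$.
\end{proof}

\begin{cor}
\label{cor:Local}
We have $N'\cap M=\CC$, and every $\phi\in\Bim$ has the following properties.
\begin{enumerate}
\item $\phi(1)$ is a scalar and $V_\phi^*\Omega=\overline{\phi(1)}\,\Omega$, so
  that $\omega\circ\phi=\phi(1)\,\omega$.
\item For $J=gI$, the map $\phi^J=\alpha_g\circ\phi\circ\alpha_g^{-1}$ on
  $\cB(J)$ depends only on $J$, and the $\phi^J$ are compatible with inclusions
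  of intervals. In particular, $\phi(\cB(J))\subset\cB(J)$ for $J\subset I$.
\end{enumerate}
\end{cor}
\begin{proof}
For $T\in R$ the vector $T\Omega$ is $U$-invariant, so it is a multiple of
$\Omega$. Applied to $T\in N'\cap M$ and to $T=V_\phi^*$, this gives the first
claim and (1). Since $V_\phi$ commutes with $U(g)$, we have
$\phi^J(x)\Omega=V_\phi x\Omega$ for $x\in\cB(J)$. This gives (2), as $\Omega$
is separating.
\end{proof}

\subsection{The Convolution Algebra}
For $\phi,\psi\in\Bim$ define
\[
  (\phi*\psi)(x)=\phi(b)\psi(b^*x)\,,\qquad \hat\phi=\phi(b^*b)\in M\,.
\]
Replacing $b$ by $bu$ does not change $\phi*\psi$, so convolution is independent
of the basis. By \eqref{eq:Expansion}, the element $n=E(b^*xb)\in N$ satisfies
$xb=bn$ and $b^*x=nb^*$. Moving $n$ from one factor to the other gives
\begin{equation}
\label{eq:Slide}
  (\phi*\psi)(xy)=\phi(xb)\psi(b^*y)\qquad(x,y\in M)\,.
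\end{equation}
In particular, $\phi*\psi\in\Bim$.

\begin{lem}
\label{lem:Choi}
The map $\phi\mapsto\hat\phi$ is an isomorphism from $(\Bim,*)$ onto a finite
dimensional $*$-subalgebra of $M$, and $\hat E=1$. The map $\phi$ is completely
positive if and only if $\hat\phi\geq0$.
\end{lem}
\begin{proof}
Taking $x=b^*$ and $y=b$ in \eqref{eq:Slide} gives
$\widehat{\phi*\psi}=\hat\phi\hat\psi$. The bimodular map
$x\mapsto\phi(x^*)^*$ is sent to $\hat\phi^*$. Any $x_1,\dots,x_r\in M$ can be
written as $x_i=bn_i$ with $n_i\in N$, and then
\[
  \phi(x_i^*x_j)=n_i^*\,\hat\phi\,n_j\,.
\]
So $\hat\phi$ determines $\phi$, and $\hat\phi\geq0$ implies complete
positivity. The converse is clear. The dimension is finite by Lemma
\ref{lem:Implement} and (S2).
\end{proof}

\begin{prop}
\label{prop:Commutative}
Convolution is commutative.
\end{prop}
\begin{proof}
Choose bases $b_1,b_2$ in disjoint subintervals $I_1,I_2$ of $I$. Compute
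$\phi*\psi$ with $b_1$ and expand in $b_2$. Then compute $\psi*\phi$ with $b_2$
and expand in $b_1$. This gives
\begin{align*}
  (\phi*\psi)(x)&=\phi(b_1)\,\psi(b_2)\,E(b_2^*b_1^*x)\,,\\
  (\psi*\phi)(x)&=\psi(b_2)\,\phi(b_1)\,E(b_1^*b_2^*x)\,.
\end{align*}
By Corollary \ref{cor:Local}, we have $b_1,\phi(b_1)\in\cB(I_1)$ and
$b_2,\psi(b_2)\in\cB(I_2)$. So the two lines agree by locality.
\end{proof}

Let $\Sigma$ be the set of UCP maps $M\to M$ which fix $N$ pointwise. By Lemma
\ref{lem:Face}, these are exactly the UCP maps in $\Bim$. By Corollary
\ref{cor:Local}, they are stochastic.

\begin{prop}
\label{prop:Simplex}
The set $\Sigma$ is a simplex, whose vertices $\phi_0=\id,\phi_1,\dots,\phi_n$
form a linear basis of $\Bim$. With $d=[M:N]$, there are numbers $w_k>0$ such
that $w_0=1$ and
\begin{equation}
\label{eq:Idempotents}
  E=\frac1d\sum_kw_k\phi_k\,,\qquad
  \phi_k*\phi_l=\delta_{kl}\frac{d}{w_k}\phi_k\,.
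\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:Choi} and Proposition \ref{prop:Commutative}, the $\hat\phi$
form a finite dimensional commutative C$^*$-algebra. Let
$\hat\varepsilon_0,\dots,\hat\varepsilon_n$ be its minimal projections. The
$\varepsilon_k$ form a linear basis of $\Bim$, their sum is $E$, and their
non-negative combinations are exactly the completely positive maps in $\Bim$.
Each $\varepsilon_k(1)$ is a scalar, and it is strictly positive because
$\varepsilon_k$ is a non-zero positive map. So $\Sigma$ is the simplex with
vertices $\phi_k=\varepsilon_k/\varepsilon_k(1)$.

By \eqref{eq:Slide}, $(\id*\phi)(x)=x\,b\phi(b^*)$, where
$b\phi(b^*)=(\id*\phi)(1)$ is a scalar. So $\CC\id$ is an ideal of $(\Bim,*)$,
and $\id*\id=d\cdot\id$ with $d:=bb^*>0$. Hence $d^{-1}\id$ is a minimal
idempotent, and we number it as $\varepsilon_0$. Now \eqref{eq:Idempotents}
holds with $w_k=d\,\varepsilon_k(1)$.

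It remains to identify $d$. We have $E(x)\geq d^{-1}x$ for $x\geq0$ by
\eqref{eq:Idempotents}. No larger constant works, since the non-zero projection
$\hat\varepsilon_0=d^{-1}b^*b$ has expectation $d^{-1}$. So $d=[M:N]$ by (S1).
\end{proof}

\subsection{The Hypergroup of a Finite Index Subnet}
Write $V_k=V_{\phi_k}$. These operators form a linear basis of the $*$-algebra
$R$.

\begin{thm}
\label{thm:Existence}
The set $K_\A=\{V_0,\dots,V_n\}$ is a hypergroup with weights $w_k$, and
$D(K_\A)=[\cB:\A]$. The maps $\phi_k^J$ are a proper action of $K_\A$ with fixed
point net $\A$. They are precisely the extreme points of
$\Stoch_\Omega(\cB(J))$ which fix $\A(J)$ pointwise.
\end{thm}
\begin{proof}
Since $\Sigma$ is closed under composition, $V_iV_j=\sum_kC_{ij}^kV_k$ with
$C_{ij}^k\geq0$ and $\sum_kC_{ij}^k=1$. Define $\tau(T)=d^{-1}(\xi,T\xi)$ on
$R$. By \eqref{eq:Idempotents},
\begin{equation}
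\label{eq:Orthogonality}
  \tau(V_k^*V_l)=\frac1d\,\omega\big(\phi_k(b)\phi_l(b^*)\big)
  =\frac1d\,(\phi_k*\phi_l)(1)=\frac{\delta_{kl}}{w_k}\,.
\end{equation}
The case $k=0$ shows that $\tau(T)$ is the coefficient of $V_0=1$ in $T$.

To find the involution, expand $V_i^*=\sum_ka_kV_k$. By
\eqref{eq:Orthogonality},
\[
  a_k/w_k=\tau(V_k^*V_i^*)=\overline{\tau(V_iV_k)}=C_{ik}^0\geq0\,.
\]
Also $\sum_ka_k=1$, because $V_i^*\Omega=\Omega=V_k\Omega$. So taking adjoints
is an affine involution of the simplex $\Conv(K_\A)$, and it permutes the
vertices: $V_i^*=V_{\bar i}$. Now \eqref{eq:Orthogonality} reads
$C^0_{\bar ij}=\delta_{ij}/w_i$. Since $e=d^{-1}\sum_kw_kV_k$ is self-adjoint,
$w_{\bar i}=w_i$. This proves the remaining hypergroup axioms and identifies the
weights. Evaluating \eqref{eq:Idempotents} at $1$ gives $\sum_kw_k=d$.

By Lemma \ref{lem:Face}, $\Sigma$ is a face of $\Stoch_\Omega(M)$. Its vertices
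are therefore exactly the extreme points of $\Stoch_\Omega(M)$ which fix $N$. We
have now verified (1)--(4) of Definition \ref{defi:Action} on $I$. The $\phi_k$
fix $N$, and a common fixed point is fixed by $E$, so it lies in $N$. Corollary
\ref{cor:Local}(2) carries these statements to every interval and gives (5).
\end{proof}

\begin{thm}
\label{thm:Uniqueness}
Every proper action of a hypergroup $K$ with $\cB^K=\A$ is equivalent to the
action of $K_\A$. In particular, $[\cB:\cB^K]=D(K)$.
\end{thm}
\begin{proof}
Let $\psi_k^J$ be the maps of the action. The $\psi_k^I$ are distinct, extremal
and fix $N$. So $\psi_k^I=\phi_{\sigma(k)}$ for an injective map $\sigma$. By
Proposition \ref{prop:Subnet}, $E$ is a convex combination of the
$\phi_{\sigma(k)}$. All coefficients of $E$ in \eqref{eq:Idempotents} are
non-zero, so $\sigma$ is onto. The $\phi_k$ are linearly independent, so
$\sigma$ preserves the structure constants, and with them the involution and the
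weights. Finally, $\psi_k^J=\phi^J_{\sigma(k)}$ for every $J$, since both are
implemented by $V_{\sigma(k)}$.
\end{proof}
Together with Proposition \ref{prop:Subnet}, this proves parts (1) and (2) of
Theorem \ref{thm:Main}.

\subsection{Galois Correspondence}
Let $K$ act properly on $\cB$ and put $\A=\cB^K$. By Theorem
\ref{thm:Uniqueness} we may identify $K$ with $K_\A$. Then
$\phi^I\colon\CC K\to\Bim$ is an algebra isomorphism taking $\Conv(K)$ onto
$\Sigma$.

\begin{thm}
\label{thm:Galois}
The map $L\mapsto\cB^L$ is an order reversing bijection from the subhypergroups
of $K$ onto the intermediate nets $\A\subset\tilde\A\subset\cB$. Its inverse is
\[
  \tilde\A\longmapsto L(\tilde\A)
  =\{c_k\in K:\phi_k\text{ fixes }\tilde\A(I)\text{ pointwise}\}\,.
\]
With the product and involution of $e_L\,\CC K\,e_L$, the set $K\CS L$ is a
hypergroup. It acts properly on $\cB^L$ by $q\mapsto\phi^J(q)|_{\cB^L(J)}$, and
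the fixed point net is $\A$.
\end{thm}
\begin{proof}
A subhypergroup $L$ acts properly, so $\cB^L$ is an intermediate net. Theorems
\ref{thm:Existence} and \ref{thm:Uniqueness}, applied to $\cB^L\subset\cB$, show
that $L$ contains every extremal stochastic map fixing $\cB^L(I)$. Hence
$L(\cB^L)=L$. The map $L\mapsto\cB^L$ clearly reverses inclusions.

Conversely, let $\tilde\A$ be an intermediate net, with projection $\tilde e$ and
expectation $\tilde E\in\Sigma$ on $M$. Put $L=L(\tilde\A)$. We have $c_k\in L$
if and only if $V_k\tilde e=\tilde e$. So $L$ does not depend on $I$. It is
closed under the involution, because a contraction and its adjoint have the same
fixed vectors. By Lemma \ref{lem:Face}, every element of $\Sigma$ which fixes
$\tilde\A(I)$ lies in $\phi^I(\Conv(L))$. Applied to compositions, this shows
that $L$ is a subhypergroup. Applied to $\tilde E$, it shows that
$\cB^L(I)\subset\tilde\A(I)$. The opposite inclusion holds by the definition of
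$L$, so $\tilde\A=\cB^L$.

For the last statement, regard $\tilde\A=\cB^L$ as a conformal net on
$\tilde e\Hil$. Its subnet $\A$ has finite index, since the inequality in (S1)
restricts to $\tilde\A(I)$. Let $\tilde\Sigma$ be the simplex of UCP maps on
$\tilde\A(I)$ which fix $N$. We have $\tilde E=\phi^I(e_L)$, and restriction to
$\tilde\A(I)$ is an affine bijection
\[
  \phi^I\big(\Conv(K\CS L)\big)=\tilde E\,\Sigma\,\tilde E
  \longrightarrow\tilde\Sigma\,,
\]
with inverse $\psi\mapsto\psi\circ\tilde E$. By Lemma \ref{lem:Cosets}, the
double cosets are the vertices of $\Conv(K\CS L)$. They therefore correspond to
the vertices of $\tilde\Sigma$, which by Theorem \ref{thm:Existence} form the
hypergroup of $\A\subset\tilde\A$. On implementing operators the correspondence
is restriction from $\tilde eR\tilde e$ to $\tilde e\Hil$. So it preserves
products and adjoints and does not depend on the interval. Thus $K\CS L$ is a
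hypergroup, and its action by restriction is the proper action which Theorem
\ref{thm:Existence} attaches to $\A\subset\tilde\A$.
\end{proof}
This proves part (3) of Theorem \ref{thm:Main}.

\appendix
\section{Completely Positive Maps}
\label{app:CP}
A UCP map $\phi\colon M\to M$ is a contraction and satisfies the Schwarz
inequality $\phi(x^*x)\geq\phi(x)^*\phi(x)$. Choi's theorem \cite{Ch74} states
that if equality holds for both $x$ and $x^*$, then
\begin{equation}
\label{eq:Multiplicative}
  \phi(xy)=\phi(x)\phi(y)\,,\qquad\phi(yx)=\phi(y)\phi(x)\qquad(y\in M)\,.
\end{equation}
The following consequence is well known.

\begin{lem}
\label{lem:Face}
Let $P\subset M$ be a von Neumann subalgebra. The UCP maps which fix $P$
pointwise are $P$-bimodular, and they form a face of the convex set of all UCP
maps on $M$.
\end{lem}
\begin{proof}
Bimodularity is \eqref{eq:Multiplicative}. Suppose that
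$t\psi_1+(1-t)\psi_2$ fixes $P$, where $0<t<1$ and $\psi_1,\psi_2$ are UCP. A
unitary $u\in P$ is an extreme point of the unit ball of $M$, so
$u=t\psi_1(u)+(1-t)\psi_2(u)$ forces $\psi_1(u)=\psi_2(u)=u$. The unitaries span
$P$.
\end{proof}

\end{document}
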